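\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fq}{{\mathfrak q}}

\subjclass[2020]{13F20, 13A15, 14C20, 11J81, 03D35}

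\begin{document}

\title{Transcendence and undecidability of the resurgence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct homogeneous radical ideals in polynomial rings over $\Q$ whose resurgence and asymptotic resurgence are transcendental. The resurgences of these ideals generate a field of infinite transcendence degree. We also show that no algorithm decides whether the resurgence of a radical ideal $I$ is rational, whether it equals a given rational number, or whether $I^{(at)}\subseteq I^{bt}$ for all $t$. The proofs realize the optimal value of an infinite linear program first as an asymptotic order of vanishing and then as a resurgence.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a nonzero proper homogeneous ideal in a standard graded polynomial ring $R$ over a field. Its symbolic powers are
\[
I^{(m)}=\bigcap_{\pp\in\Ass(I)}\left(I^mR_\pp\cap R\right).
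\]
The containment problem asks for which $m$ and $r$ one has $I^{(m)}\subseteq I^r$. The following theorem gives a uniform sufficient condition.

\begin{thm}[Ein--Lazarsfeld--Smith, Hochster--Huneke \cite{ELS,HH}]
\label{thm_HH}
If $I$ is radical of big height $h$, then $I^{(j(s+h))}\subseteq (I^{(s+1)})^j$ for all $j\ge1$ and $s\ge0$. In particular, $I^{(hj)}\subseteq I^j$.
\end{thm}

For an individual ideal, the containments are measured by the resurgence of Bocci--Harbourne \cite{BH} and the asymptotic resurgence of Guardo--Harbourne--Van Tuyl \cite{GHV}:
\[
\rho(I)=\sup\Big\{\frac mr: I^{(m)}\not\subseteq I^r\Big\},\qquad
\rho_a(I)=\sup\Big\{\frac mr: I^{(mt)}\not\subseteq I^{rt}\text{ for }t\gg0\Big\}.
\]
Good bounds for these numbers are now available. For instance, Kien--Nguyen--Thuan \cite{KNT} found a sharp bound for sums of ideals, and Bisui--H\`a--Mahato \cite{BHM} proved that $\rho(I)<h$ for radical ideals of big height $h\ge2$. This paper concerns the exact values. Which real numbers occur, and can they be computed? Rationality and the lack of a general algorithm are both discussed in \cite{KNT} and \cite{HKNN}.

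On the first question, DiPasquale--Drabkin \cite{DD} showed that $\rho(I)$ is rational if the symbolic Rees algebra is noetherian, and also if $\rho_a(I)<\rho(I)$. They pointed out that Nagata's conjecture would give irrational values. That conjecture has recently been proved \cite{OAI}, so by \cite{BH} the ideal of $s=\binom{d+1}2\ge10$ very general points of the complex projective plane has resurgence $d/\sqrt s$. To our knowledge, all resurgences determined so far are algebraic. Our first result gives transcendental ones.

\begin{thm}[= Theorem \ref{thm_transcendental}]
\label{thm_A}
Let $d\ge2$ be an integer. For every sufficiently large integer $\lambda$, there are a homogeneous radical ideal $I$ in a polynomial ring over $\Q$ and a fractional linear transformation $\phi\in\mathrm{PGL}_2(\Q)$ such that
\[
\rho(I)=\rho_a(I)=\phi\Big(\sum_{j\ge1}\lambda^{-d^j}\Big).
\]
These resurgences are transcendental, and they generate a field of infinite transcendence degree over $\Q$.
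\end{thm}

On the second question, algorithms exist for special classes, such as the asymptotic resurgence of squarefree monomial ideals \cite{DFMS}. We show that exact computation is impossible in general.

\begin{thm}[Cf. Theorem \ref{thm_halting}]
\label{thm_B}
Take as input generators of a homogeneous radical ideal $I$ in a polynomial ring over $\Q$, and positive integers $a,b$. Each of the following questions is undecidable.
\begin{enumerate}[\quad\rm(1)]
\item Does $I^{(at)}\subseteq I^{bt}$ hold for all $t\ge1$? Does it hold for all $t\gg0$?
\item Is $\rho(I)=a/b$? Is $\rho(I)\le a/b$?
\item Is $\rho(I)$ rational? Is it algebraic?
\end{enumerate}
The same is true with $\rho_a$ in place of $\rho$.
\end{thm}

By contrast, $\rho(I)$ can be approximated to any given accuracy (Proposition \ref{prop_approx}). Extending scalars from $\Q$ preserves radical ideals, symbolic powers and containments, so our examples exist over every field of characteristic zero.

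Both theorems come from one construction. For a suitable concave piecewise affine map $M\colon\R^n\to\R^n$, consider the infinite system
\[
a_k\ge0,\qquad a_{k-1}+a_{k+1}\le M(a_k)\qquad(k\in\Z).
\]
Let $\mu(M)$ be the infimum of the sum of the coordinates of $a_0$. Theorem \ref{thm_realization} produces a radical ideal whose resurgence is a fractional linear function of $\mu(M)$. The infinitely many inequalities arise from finitely many algebraic conditions by going repeatedly around a cycle of four linear spaces. We then choose $M$ so that the optimal sequence $(a_k)$ carries out a computation.

Irrational asymptotic invariants of linear series go back to Cutkosky \cite{Cut}. Transcendental volumes and dynamical degrees were constructed by other methods in \cite{KLM} and \cite{BDJ}. Another undecidable problem about polynomial ideals appears in \cite{BHK}. Several classical devices enter our proofs and are credited where they are used.

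\medskip
\noindent\textbf{Organization.} Section \ref{sect_recurrence} shows that $\mu(M)$ can record the run of an automaton. Section \ref{sect_cycle} identifies $\mu(M)$ with an asymptotic order of vanishing, and Section \ref{sect_radical} turns this into a resurgence. Theorem \ref{thm_A} is proved in Section \ref{sect_values}. Section \ref{sect_compute} contains the proof of Theorem \ref{thm_B} and some remaining questions.

\section{A minimum problem for concave recurrences}
\label{sect_recurrence}

For $a\in\R^n$, let $|a|$ be the sum of its coordinates and $\|a\|$ its maximum norm. Put $\one=(1,\dots,1)$. Inequalities, minima and roundings of vectors are taken coordinatewise.

A map $M\colon\R^n\to\R^n$ is \emph{steep} if each of its coordinates is the minimum of finitely many rational affine functions, all of whose linear coefficients are at least $5$. Such a map is concave and satisfies
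\begin{equation}
\label{eq_steep}
M(a)-M(b)\ge5|a-b|\one\qquad\text{whenever }a\ge b.
\end{equation}
A sequence $(a_k)_{k\in\Z}$ in $\R^n_{\ge0}$ is \emph{admissible} if $a_{k-1}+a_{k+1}\le M(a_k)$ for all $k$. Set
\[
\mu(M)=\inf\{|a_0|:(a_k)\text{ is admissible}\}.
\]
Throughout, $B\ge1$ is an integer that bounds the absolute values of the constant terms of the affine functions defining $M$.

\begin{lem}
\label{lem_mu}
Let $M$ be steep.
\begin{enumerate}[\quad\rm(1)]
\item We have $\mu(M)\le nB$, and the infimum may be restricted to sequences with $a_k\le B\one$ for all $k$.
\item For $e\ge0$, we have $\mu(M+e\one)\ge\mu(M)-ne$.
\item Let $(a_k)$ be a bounded sequence in $\R^n_{\ge0}$ with $a_{-k}=a_k$ and $a_{k-1}+a_{k+1}=M(a_k)$ for all $k$. Suppose that $M(a)\le M(a_0)-2\|a-a_0\|\one$ whenever $|a|\le|a_0|$. Then $\mu(M)=|a_0|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): If $a\ge0$ has a coordinate equal to $B$, then $M(a)\ge4B\one$. So the constant sequence $B\one$ is admissible, and replacing every $a_k$ by $\min(a_k,B\one)$ preserves admissibility.

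(2): If $(a_k)$ is admissible for $M+e\one$, then $(a_k+e\one)$ is admissible for $M$ by \eqref{eq_steep}.

(3): Suppose that $(b_k)$ is admissible and $|b_0|<|a_0|$. By concavity we may replace $b_k$ with $(b_k+b_{-k})/2$, so we may assume $b_{-1}=b_1$. Put $\varepsilon_k=a_k-b_k$. From $2b_1\le M(b_0)$ and the hypothesis we get $\varepsilon_1\ge\|\varepsilon_0\|\one$, where $\|\varepsilon_0\|>0$. If $\varepsilon_k\ge\|\varepsilon_{k-1}\|\one$, then
\[
\varepsilon_{k+1}\ge M(a_k)-M(b_k)-\varepsilon_{k-1}\ge4\|\varepsilon_k\|\one.
\]
So the coordinates of $\varepsilon_k$ tend to $+\infty$, which contradicts $\varepsilon_k\le a_k$.
\end{proof}

An \emph{automaton of size $(r,l)$} consists of a point $s_0\in\Q^r$, invertible rational affine maps $A_1,\dots,A_l$ of $\R^r$, and rational affine functions $\ell_1,\dots,\ell_l$ on $\R^r$, called \emph{scores}. At each step it applies the map with the highest score. We require that there be points $s_k\in[0,1]^r$ and indices $j_k$, for all $k\ge0$, with
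\[
s_{k+1}=A_{j_k}(s_k),\qquad \ell_{j_k}(s_k)\ge\ell_j(s_k)+1\quad\text{for }j\ne j_k.
\]
The \emph{value} of the automaton at $\lambda>1$ is $V(\lambda)=\sum_{k\ge0}\lambda^{-k}\ell_{j_k}(s_k)$.

\begin{thm}
\label{thm_automaton}
From positive integers $r,l,K$ one can compute an integer $\kappa\ge2$ with the following property. Take an automaton of size $(r,l)$. Suppose that the coefficients of the $\ell_j$ are at most $K$ in absolute value, and those of the $A_j^{\pm1}$ are at most $\Theta$, where $\Theta\ge1$. Then for every integer $\lambda\ge\kappa\Theta$, one can compute a steep map $M$ and rational numbers $c_1>0$ and $c_2$ such that
\[
\mu(M)=c_1V(\lambda)+c_2.
\]
\end{thm}

\begin{proof}
The implied constants below are computable from $r,l,K$.

\textsc{Step 1:} We make the run reversible by storing its history, following the idea of Bennett \cite{Ben}. Let $e_0,\dots,e_l$ be the standard basis of $\R^{l+1}$, and let $z^0,\dots,z^l$ be the coordinates. Define
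\[
T_j(s,z)=(A_j(s),\,z/4+e_j),\qquad u_0=(s_0,e_0),\qquad u_{k+1}=T_{j_k}(u_k)\quad(k\ge0).
\]
Write $u_k=(s_k,z_k)$. Then $z_k\ge0$, $|z_k|\le4/3$ and $z^0_k=4^{-k}$. For $k\ge1$, the coordinate $\zeta_k=z_k^{j_{k-1}}$ is at least $1$, and the other coordinates of $z_k$ are at most $1/3$.

Put $u_{-k}=u_k$ and $n=r+l+2$. By appending one coordinate, identify $\R^{r+l+1}$ with $W=\{u\in\R^n:|u|=0\}$. Let $\iota$ run over a symbol $*$ and the pairs $(i,j)$ with $1\le i,j\le l$. Define $G_\iota\colon W\to\R^n$ and $L_\iota\colon W\to\R$ by
\begin{align*}
G_*(u)&=2u_1-2\|u-u_0\|\one,& L_*&=0,\\
G_{ij}(u)&=T_i^{-1}(u)+T_j(u),& L_{ij}&=\ell_j(s)+z^i-\lambda^{-1}(1+z^j/4)+K'(1-2z^0),
\end{align*}
where $K'=2K(r+1)+8$. Put $\iota_0=*$ and $\iota_k=(j_{k-1},j_k)$ for $k\ge1$. The choice of $K'$ gives $L_{ij}(u_0)\le-1$ and $L_{ij}(u_k)\ge1$ for $k\ge1$. Together with the bounds on $z_k$, this shows that for all $k\ge0$,
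\begin{equation}
\label{eq_select}
G_{\iota_k}(u_k)=u_{k-1}+u_{k+1},\qquad L_{\iota_k}(u_k)\ge L_\iota(u_k)+2/3\quad(\iota\ne\iota_k).
\end{equation}
Let $p_k=L_{\iota_k}(u_k)$. Then $p_0=0$, and for $k\ge1$,
\[
p_k=\ell_{j_k}(s_k)+\zeta_k-\lambda^{-1}\zeta_{k+1}+K'(1-2\cdot4^{-k}).
\]
By telescoping, $\sum_{k\ge1}\lambda^{-k}p_k-V(\lambda)$ is a rational number that we can compute.

\textsc{Step 2:} Choose an integer $C=O(\Theta)$ with $C\ge3\|G_\iota(u_k)\|$ for all $\iota$ and $k$. For $h\in\R$ and $u\in W$, set
\[
M(h\one+u)=\big((\lambda+\lambda^{-1})h-C'\big)\one+\min_\iota\big(G_\iota(u)-CL_\iota(u)\one\big),
\]
where the integer $C'$ is chosen below. Each coordinate of $M$ is a minimum of affine functions with linear coefficients $(\lambda+\lambda^{-1})/n+O(\Theta)$. So $M$ is steep if $\kappa$ is large enough.

The bounded symmetric sequence
\[
h_k=\frac1{\lambda-\lambda^{-1}}\sum_{i\in\Z}\lambda^{-|k-i|}(Cp_{|i|}+C')
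\]
satisfies $(\lambda+\lambda^{-1})h_k-h_{k-1}-h_{k+1}=Cp_{|k|}+C'$. Since $p_k$ and $u_k$ have explicit bounds, we can compute $C'$ such that $a_k=h_k\one+u_k\ge0$ for all $k$. By \eqref{eq_select} and the choice of $C$, the minimum defining $M(a_k)$ is attained at $\iota_{|k|}$ in every coordinate. Hence $M(a_k)=a_{k-1}+a_{k+1}$.

If $a=h\one+u$ and $h\le h_0$, the term $\iota=*$ gives
\[
M(a)\le M(a_0)-\big((\lambda+\lambda^{-1})(h_0-h)+2\|u-u_0\|\big)\one\le M(a_0)-2\|a-a_0\|\one.
\]
Lemma \ref{lem_mu}(3) now yields
\[
\mu(M)=nh_0=\frac n{\lambda-\lambda^{-1}}\Big(2C\sum_{k\ge1}\lambda^{-k}p_k+C'\,\frac{\lambda+1}{\lambda-1}\Big),
\]
which has the required form.
\end{proof}

\section{Orders of vanishing along a cycle of four linear spaces}
\label{sect_cycle}

Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$. Define $n$-tuples $\xi_k$, for $k\in\Z$, by
\[
\xi_0=y,\qquad\xi_1=x,\qquad\xi_{k+2}=\one-\xi_k.
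\]
They have period $4$. The four affine spaces $\{\xi_k=0\}$ form a cycle in which consecutive members meet in one point. Every $F\in\Q[x,y]$ has expansions
\[
F=\sum_{b\in\N^n}F_{k,b}\,\xi_k^b,\qquad F_{k,b}\in\Q[\xi_{k-1}]=\Q[\xi_{k+1}].
\]
Let $\deg F_{k,b}\in\N^n$ be the vector of degrees in the individual variables, and let $\ord F=\min\{|b|:F_{0,b}\ne0\}$. For a steep map $M$, put
\[
\Gamma(M)=\{F\in\Q[x,y]:\deg F_{k,b}\le M(b)\text{ whenever }F_{k,b}\ne0\}.
\]
For an integer $d\ge1$, the map $M_d(a)=dM(a/d)$ is steep and $\mu(M_d)=d\mu(M)$.

\begin{thm}
\label{thm_order}
Let $M$ be steep and let $D=28nB$.
\begin{enumerate}[\quad\rm(1)]
\item Every nonzero $F\in\Gamma(M)$ has $\ord F\ge\mu(M)$.
\item For every $d\ge1$ there is a nonzero $F\in\Gamma(M_d)$, of degree at most $Dd$ in each variable, with $\ord F\le d\mu(M)+5n+1$.
\end{enumerate}
\end{thm}

For a nonzero $F\in\Gamma(M)$, let $\Sigma_k$ be the set of pairs $(a,b)$ such that $\xi_k^a\xi_{k+1}^b$ occurs in $F\in\Q[\xi_k,\xi_{k+1}]$. Minimal elements of $\Sigma_k$ are taken in the coordinatewise order. Part (1) rests on the following lemma.

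\begin{lem}
\label{lem_reflect}
If $(a,b)$ is minimal in $\Sigma_{k-1}$, there is $(b,c)\in\Sigma_k$ with $a+c\le M(b)$. If $(b,c)$ is minimal in $\Sigma_k$, there is $(a,b)\in\Sigma_{k-1}$ with $a+c\le M(b)$.
\end{lem}

\begin{proof}
Let $m=\lfloor M(b)\rfloor$ and write $F_{k,b}=\sum_{0\le u\le m}\gamma_u\,\xi_{k-1}^u\xi_{k+1}^{m-u}$ in the Bernstein basis. The minimal exponents of $F_{k,b}$ in the variables $\xi_{k-1}$ are the minimal $u$ with $\gamma_u\ne0$. Its minimal exponents in the variables $\xi_{k+1}$ are the vectors $m-u$, where $u$ is maximal with $\gamma_u\ne0$. In the first assertion we therefore have $\gamma_a\ne0$. Take a maximal $u\ge a$ with $\gamma_u\ne0$ and put $c=m-u$. The second assertion is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_order}(1)]
Let $\Phi(a,b)=(b,M(b)-a)$. Write $(b',c')\preceq(b,c)$ if
\[
b'\le b,\qquad c'\le c,\qquad|b-b'|\le|c-c'|.
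\]
This relation is transitive. It is preserved by $\Phi$, because \eqref{eq_steep} gives
\[
(M(c)-b)-(M(c')-b')\ge4|c-c'|\one.
\]

\textbf{Claim:} If $(a,b)$ is minimal in $\Sigma_{k-1}$, then some minimal element $(b',c')$ of $\Sigma_k$ satisfies $(b',c')\preceq\Phi(a,b)$.

Put $c=M(b)-a$. By Lemma \ref{lem_reflect}, there is a minimal $(b',c')\in\Sigma_k$ with $b'\le b$ and $c'\le c$. If $b'=b$, we are done. Otherwise the second half of that lemma gives $(a',b')\in\Sigma_{k-1}$ with
\[
a'+c'\le M(b')\le M(b)-|b-b'|\one.
\]
Since $(a,b)$ is minimal, $a'_i>a_i$ for some coordinate $i$. Then $c'_i<c_i-|b-b'|$, and the claim follows.

Choose a minimal $(a_0,a_1)\in\Sigma_0$ with $|a_0|=\ord F$. Extend it in both directions by the recurrence $a_{k-1}+a_{k+1}=M(a_k)$. By the claim and induction, for every $k\ge0$ some minimal element of $\Sigma_k$ is $\preceq(a_k,a_{k+1})$. Hence $a_k\ge0$ for $k\ge0$. Going around the cycle in the opposite direction gives $a_k\ge0$ for $k<0$. So $(a_k)$ is admissible, and $\ord F\ge\mu(M)$.
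\end{proof}

For part (2), we construct a formal function on the infinite chain that covers the cycle and sum its translates. This is modelled on theta series for the Tate curve and Poincar\'e series at cusp singularities.

\begin{proof}[Proof of Theorem \ref{thm_order}(2)]
\textsc{Step 1:} By Lemma \ref{lem_mu}(1), there is an admissible sequence $(a_k)$ for $M_d$ with $a_k\le Bd\one$ and $|a_0|\le d\mu(M)+1$. Put $b_k=\lceil a_k\rceil+2^{|k|+2}\one$. By \eqref{eq_steep},
\[
b_{k-1}+b_{k+1}+2\cdot\one\le M_d(b_k).
\]
Shift the indices so that $|b_0|$ is minimal, and then add $\one$ to every $b_k$ with $k\ne0$. We now have $|b_k|>|b_0|$ for $k\ne0$, and $|b_k|\to\infty$ as $k\to\pm\infty$. Moreover,
\begin{equation}
\label{eq_bk}
\begin{gathered}
b_{k-1}+b_{k+1}\le M_d(b_k),\qquad b_{k-1}+b_{k+1}\le(4|b_k|+4Bd)\one,\\
|b_0|\le\min\{d\mu(M)+5n+1,\ 5nBd\}.
\end{gathered}
\end{equation}

\textsc{Step 2:} We construct series $G_k=\sum_{b\ge b_k}G_{k,b}\,\xi_k^b\in\Q[\xi_{k+1}][[\xi_k]]$, for $k\in\Z$, such that $G_{k,b_k}\ne0$,
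\begin{equation}
\label{eq_degG}
\deg G_{k,b}\le b_{k-1}+b_{k+1}+3|b-b_k|\one,
\end{equation}
and $G_k=G_{k+1}$ in $\Q[[\xi_k,\xi_{k+1}]]$.

Start with $G_k=\xi_{k-1}^{b_{k-1}}\xi_k^{b_k}\xi_{k+1}^{b_{k+1}}$. Then
\begin{equation}
\label{eq_mismatch}
G_k-G_{k+1}\in\xi_k^{b_k}\xi_{k+1}^{b_{k+1}}(\xi_k,\xi_{k+1})^j\qquad\text{for all }k
\end{equation}
holds with $j=1$. Suppose that it holds for some $j\ge1$. Consider a monomial $\xi_k^{b_k+\beta}\xi_{k+1}^{b_{k+1}+\gamma}$ of $G_k-G_{k+1}$ with $|\beta|+|\gamma|=j$. If $|\gamma|\le|\beta|$, cancel it by subtracting from $G_k$ a scalar multiple of
\[
\xi_{k-1}^{b_{k-1}+\gamma+\one}\,\xi_k^{b_k+\beta}\,\xi_{k+1}^{b_{k+1}+\gamma}.
\]
This respects \eqref{eq_degG}, since $2\gamma+\one\le3|\beta|\one$. It changes $G_{k-1}-G_k$ by an element of $\xi_{k-1}^{b_{k-1}}\xi_k^{b_k}(\xi_{k-1},\xi_k)^{j+1}$. If $|\gamma|>|\beta|$, make the symmetric correction to $G_{k+1}$.

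After all these corrections, \eqref{eq_mismatch} holds with $j+1$. Each $G_k$ has received finitely many corrections, all in $\xi_k^{b_k}(\xi_k)^{\lceil j/2\rceil}$. So the process converges to the required series.

\textsc{Step 3:} For $i\in\Z/4\Z$, the sum $H_i=\sum_{k\equiv i}G_k$ converges in $\Q[\xi_{i+1}][[\xi_i]]$, and $H_i=H_{i+1}$ in $\Q[[\xi_i,\xi_{i+1}]]$. The coefficient of $\xi_0^{b_0}$ in $H_0$ is nonzero, since only $G_0$ contributes to it. By \eqref{eq_steep}, \eqref{eq_bk} and \eqref{eq_degG}, the degree of the coefficient of $\xi_i^b$ in $H_i$ is at most $M_d(b)$ and at most $(4|b|+4Bd)\one$.

We pass to a polynomial by blending interpolation (cf.\ \cite{Gor}). Let $N=6nBd$, and let $t$ be the first entry of $\xi_{i+2}$. On power series in $\xi_i$, let $\pi_i$ be the operator that divides by $t^N$, discards the terms in $(\xi_i)^N$, and multiplies by $t^N$. Thus $\pi_iH$ is a polynomial of degree less than $2N$ in $\xi_i$. It is congruent to $H$ modulo $(\xi_i)^N$ and to $0$ modulo $(\xi_{i+2})^N$. The operators $\pi_i$ and $\pi_{i+1}$ act on different variables, so they commute. Define
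\[
F=\sum_{i\in\Z/4\Z}\big(\pi_iH_i-\pi_i\pi_{i+1}H_i\big)\in\Q[x,y].
\]
Modulo $(\xi_0)^N$, the three terms involving $\pi_2$ vanish. Also $\pi_0\pi_1H_0=\pi_0\pi_1H_1\equiv\pi_1H_1$ and $\pi_3\pi_0H_3\equiv\pi_3H_3$. Hence $F\equiv H_0$. In the same way, $F\equiv H_i$ modulo $(\xi_i)^N$ for every $i$.

It follows that $\deg F_{i,b}\le M_d(b)$ when $|b|<N$, that $F\ne0$, and that $\ord F\le|b_0|$. The degree of $F$ in each variable is at most $4N+4Bd\le Dd$. For $|b|\ge N$, we have $M_d(b)\ge(5N-Bd)\one\ge(4N+4Bd)\one$. Therefore $F\in\Gamma(M_d)$.
\end{proof}

\section{Realizing $\mu(M)$ by the resurgence of a radical ideal}
\label{sect_radical}

\begin{thm}
\label{thm_realization}
Given a steep map $M$ and $\gamma_0\in\Q$, one can compute an equidimensional homogeneous radical ideal $I$ in a polynomial ring over $\Q$, and rational numbers $q_1,q_2>0$ and $\gamma>\max\{\gamma_0,\mu(M)\}$, such that
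\[
\rho(I)=\rho_a(I)=\Big(q_1+\frac{q_2}{\gamma-\mu(M)}\Big)^{-1}.
\]
Moreover, $I^{(m)}\subseteq I^r$ if $m/r\ge\rho(I)$, and $I^{(mt)}\not\subseteq I^{rt}$ for all $t\gg0$ if $m/r<\rho(I)$.
\end{thm}

We first express $\mu(M)$ through orders of poles on a smooth projective variety $X$. These govern the containments for a divisorial ideal on the cone over $X$. We then lift that ideal to a polynomial ring and combine it with a star configuration, which makes the equations of $X$ irrelevant to the resurgence. Powers and symbolic powers with nonpositive exponent are the unit ideal.

\begin{lem}
\label{lem_variety}
There are a smooth projective variety $X$ over $\Q$, a divisor $A$, an effective divisor $E$ with a component $E_0$ of coefficient one, and a number
\[
\tau=q(\gamma-\mu(M))\ge1,\qquad q,\gamma\in\Q,\quad q>0,\quad\gamma>\gamma_0,
\]
such that the following statements hold for $U=X\setminus E$.
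\begin{enumerate}[\quad\rm(a)]
\item If $0\ne s\in H^0(U,dA)$, then $d\ge0$ and $\dv s\ge-\tau dE$ on $X$.
\item For each $d\ge1$, there is $s\in H^0(U,dA)$ with $\ord_{E_0}s\le-\tau d+5n+1$.
\item $A$ and $A+E$ are very ample, and the ring $\bigoplus_{i,j\ge0}H^0(X,iA+j(A+E))$ is generated by its components with $i+j=1$.
\end{enumerate}
\end{lem}

\begin{proof}
\textsc{Step 1:} Let $R_0=\Q[x,x',y,y']$, where $x'$ and $y'$ are new $n$-tuples of variables. Put
\[
(\tilde\xi_0,\dots,\tilde\xi_3)=(y,\,x,\,y'-y,\,x'-x),\qquad(\eta_0,\dots,\eta_3)=(x',y',x',y').
\]
For $0\le k\le3$ and $1\le i\le n$, consider the $6n$ ideals
\[
(x_i,x_i')^{Dd},\qquad(y_i,y_i')^{Dd},\qquad\big(\eta_{k,i}^e\,\tilde\xi_k^b:\ e+M_d(b)_i\ge Dd\big).
\]
We write $Q(d)$ for any one of them and $\fa_d$ for their intersection. In suitable linear coordinates, $Q(d)$ is the monomial ideal given by the lattice points of $d\Pi$, where $\Pi$ is a rational polyhedron with bounded nonempty complement in an orthant. The $Q(d)$ are primary to pairwise incomparable linear primes, whose heights lie between $2$ and $n+1$.

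Let $w$ be the monomial valuation with weight $n+1$ on each $y_i$ and weight $n$ on the other variables. Put $\sigma=2n^2D+\mu(M)$. We claim that
\begin{equation}
\label{eq_w}
w(\fa_d)\ge d\sigma,\quad\text{and}\quad w(G)\le d\sigma+5n+1\ \text{ for some $G\in\fa_d$ of degree $2nDd$}.
\end{equation}
The ideal $\fa_d$ is homogeneous in each of the $2n$ pairs $(x_i,x_i')$ and $(y_i,y_i')$. Let $0\ne G\in\fa_d$ be homogeneous in each pair, of total degree $2nDd+e$. Its degree in each pair lies between $Dd$ and $Dd+e$. Hence $F=G|_{x'=y'=\one}$ belongs to $\Gamma(M_d+e\one)$. Theorem \ref{thm_order}(1) and Lemma \ref{lem_mu}(2) give
\[
w(G)=n(2nDd+e)+\ord F\ge d\sigma.
\]
For the second half of \eqref{eq_w}, homogenize the polynomial of Theorem \ref{thm_order}(2) to degree $Dd$ in each pair.

\textsc{Step 2:} Choose $d_0$ so that all the polyhedra $d_0\Pi$ have integral vertices. Then $Q(dd_0)$ is the integral closure of $Q(d_0)^d$, and the Rees valuations of $Q(d_0)$ are centered at its radical; see \cite[Sections 1.4 and 10.3]{SH}. Let $v_1,\dots,v_p$ be all these valuations.

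For a large multiple $N$ of $n(n+1)$, let $\fq$ be generated by the pure powers of the variables that have $w$-value $N$. Its only Rees valuation is $w$. Put $\fb=\fq\prod Q(d_0)$. Since the radicals of the $Q(d_0)$ are incomparable and not maximal,
\[
\fa_{dd_0}=\{G\in R_0:v_i(G)\ge d\,v_i(\fb)\text{ for all }i\}.
\]
Extend $\fb$ to an ideal sheaf on $\Pb^{4n}$ by taking the closure of its subscheme. Blow it up, normalize, and resolve singularities by blowing up centers over the singular locus. On the resulting variety $X$, the valuations $v_i$ and $w$ correspond to prime divisors $D_i$ and $E_0$. There is an ample divisor
\[
A=aH-e\sum_iv_i(\fb)D_i-\sum_{j\ge0}h_jE_j.
\]
Here $H$ is the pullback of a hyperplane, the $E_j$ are exceptional prime divisors other than the $D_i$, the integers $e,h_j$ are positive, and $h_0=e\,w(\fb)$. We may take $a\ge2nDed_0$.

Put $E=E_0+\sum_{j\ge1}h_jE_j$. Then $H^0(U,dA)=0$ for $d<0$. For $d\ge0$, with $\fa_0=R_0$, we have
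\[
H^0(U,dA)=\{G\in\fa_{ded_0}:\deg G\le ad\}.
\]
The section given by $G$ has order at least $-h_jd$ along $E_j$, and order $w(G)-h_0d$ along $E_0$. Set
\[
\tau=h_0-ed_0\sigma=ed_0(\gamma-\mu(M)),\qquad\gamma=w(\fb)/d_0-2n^2D.
\]
Since $w(\fb)\ge N$, we can choose $N$ so that $\gamma>\gamma_0$ and $\gamma\ge nB+1$. Then $\tau\ge1$, and (a) and (b) follow from \eqref{eq_w}.

Properties (a) and (b) persist if $A$ and $\tau$ are multiplied by the same positive integer. For a large multiple, (c) follows from Fujita's vanishing theorem applied to the ideal sheaf of the diagonal in $X\times X$.
\end{proof}

By (c), the normal domain $S=\bigoplus_{d\ge0}H^0(X,dA)$ is standard graded. Write $S=R/\pp$ with $R$ a standard graded polynomial ring, and let $c\ge1$ be the height of $\pp$. We make three choices.

\begin{enumerate}[\quad\rm(i)]
\item Since $X$ is smooth, there are forms $f_1,\dots,f_c\in\pp$ and a $c\times c$ minor $\delta$ of their Jacobian matrix that does not vanish identically on $E_0$.
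\item The cokernel of the restriction map $\Der(R,\pp/\pp^2)\to\Hom_S(\pp/\pp^2,\pp/\pp^2)$ is supported at the vertex of the cone, since the cone is smooth elsewhere. So for general forms $z_1,z_2$ of large degree, there are derivations $\Delta_1,\Delta_2$ of $R$ with
\[
\Delta_j(R)\subseteq\pp,\qquad\Delta_j(f)\equiv z_jf\pmod{\pp^2}\quad\text{for }f\in\pp.
\]
\item By Bertini's theorem, for a large integer $C$ there is a reduced divisor $Z\in|CA-E|$ that contains $(\dv\delta)_{\rm red}+\dv(z_1z_2)$ and does not contain $E_0$.
\end{enumerate}
Let $J\subseteq S$ and $P\subseteq R$ be the radical homogeneous ideals of $Z$. Put
\begin{equation}
\label{eq_theta}
\theta=\frac{C+1/\tau}{C+1}\in\Big[\frac12,1\Big].
\end{equation}
Let $\omega$ be the valuation on $S$ given on forms by $\omega(f)=(\deg f+\ord_{E_0}f)/(C+1)$, and in general by the minimum over the homogeneous components.

\begin{lem}
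\label{lem_J}
We have $J^{(m)}\subseteq J^{\lfloor\theta m\rfloor}$ for all $m$. Moreover, $\omega(J)=1$ and $\omega(J^{(m)})\le\theta m+O(1)$.
\end{lem}

\begin{proof}
Let $F\in S_C$ have divisor $Z+E$. Regarding sections of $dA+mE$ as rational sections of $dA$, we have
\[
J^{(m)}=F^m\bigoplus_{d\ge0}H^0(X,dA+mE).
\]
Let $0\ne s\in H^0(X,dA+mE)$, $r=\lfloor\theta m\rfloor$ and $p=\min\{m,\tau d\}$. By (a), $F^{m-r}s$ is a rational section of $d'A$ with divisor at least $-(p-m+r)E$, where $d'=d+C(m-r)$. Since
\[
p-d\le(1-1/\tau)m=(C+1)(1-\theta)m\le(C+1)(m-r),
\]
we get $p-m+r\le i$, where $i=\min\{d',r\}$. By (c),
\[
F^ms\in F^r\,H^0(X,A+E)^i\,H^0(X,A)^{d'-i}\subseteq J^r.
\]

Next, $\omega(F)=1$. Every nonzero $s\in H^0(X,dA+E)$ has $d+\ord_{E_0}s\ge0$; for $d=0$ this uses (a). Hence $\omega(J)=1$. Finally, for $m\ge\tau$ take $d=\lfloor m/\tau\rfloor$ and $s$ as in (b). Then $F^ms\in J^{(m)}$ by (a), and
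\[
\omega(F^ms)\le m-\frac{(\tau-1)d}{C+1}+O(1)=\theta m+O(1).\qedhere
\]
\end{proof}

The next lemma uses Newton's method with controlled denominators, in the spirit of Elkik \cite{Elk}.

\begin{lem}
\label{lem_lift}
The map $P^{(m)}\to J^{(m)}$ is surjective for every $m\ge1$.
\end{lem}

\begin{proof}
Put $z=z_1z_2$, $R'=R[z^{-1}\pp]\subseteq R_z$ and $\fn=\sum_{i\ge1}z^{-i}\pp^i$, which is an ideal of $R'$. We claim that for every $k\ge2$ there is a ring homomorphism $\psi\colon R\to R'$ with
\[
\psi(\varphi)-\varphi\in z_2\fn\quad\text{for all }\varphi\in R,\qquad\psi(\pp)\subseteq z_2^2\fn^k.
\]
For $k=2$, set $\psi(t)=t-\Delta_1(t)/z_1$ for each variable $t$ of $R$. For $f\in\pp$, Taylor's formula gives $\psi(f)\equiv f-\Delta_1(f)/z_1\equiv0$ modulo $z_2^2\fn^2$.

Given $\psi$ for $k$, set $\psi'(t)=\psi(t)-\psi(\Delta_2t)/z_2$. The correction lies in $z_2\fn^k$. For $f\in\pp$, we get
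\[
\psi'(f)\equiv\psi(f)-\frac{\psi(\Delta_2f)}{z_2}\equiv\psi(f)\Big(1-\frac{\psi(z_2)}{z_2}\Big)\pmod{z_2^2\fn^{2k}}.
\]
The last factor lies in $\fn$, so $\psi'(\pp)\subseteq z_2^2\fn^{k+1}$. This proves the claim.

Since $\dv z\le Z$, any element of $J^{(m)}$ is the class of $z^m\varphi$ for some $\varphi\in R$. Take $\psi$ with $k\ge m$, and write $\psi(\varphi)=\sum_iz^{-i}\varphi_i$ with $\varphi_i\in\pp^i$ and $\varphi_0=\varphi$. Put
\[
G=\sum_{i<m}z^{m-i}\varphi_i\in(\pp+(z))^m.
\]
Then $G\equiv z^m\varphi$ modulo $\pp$. Let $\PP$ be a minimal prime of $P$. If $z\in\PP$, then $G\in\PP^m$. Otherwise $R'\subseteq R_\PP$ and $\fn\subseteq\pp R_\PP$. In this case $\psi$ extends to a local endomorphism of $R_\PP$ that sends $\pp$ into $\pp^mR_\PP$. As $\varphi\in(\PP^m+\pp)R_\PP$, we get $\psi(\varphi)\in\PP^mR_\PP$. Since $G\equiv z^m\psi(\varphi)$ modulo $\pp^mR_\PP$, again $G\in\PP^mR_\PP$. Hence $G\in P^{(m)}$.
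\end{proof}

Since $Z$ contains the support of $\dv\delta$, there is an integer $L\ge1$ with $J^{L-1}\subseteq\delta^2S$.

\begin{lem}
\label{lem_taylor}
For all $m,\nu\ge0$, there is a containment
\[
P^{(m)}\cap\pp^{(\nu)}\subseteq\sum_{j\ge\nu}\pp^{(j)}P^{\lfloor\theta m\rfloor-Lj}.
\]
\end{lem}

\begin{proof}
By Cramer's rule, there are derivations $\partial_1,\dots,\partial_c\in\delta^{-1}\Der(R,R)$ such that $(\partial_if_j)$ is the identity matrix. For $\varphi\in R$ and $\alpha\in\N^c$, let $[\varphi]_\alpha\in S_\delta$ be the class of $\partial_1^{\alpha_1}\cdots\partial_c^{\alpha_c}\varphi/\alpha!$. By the Leibniz rule, $[f^\beta\varphi]_\alpha$ equals $[\varphi]_{\alpha-\beta}$ if $\alpha\ge\beta$, and is zero otherwise. The $f_i$ generate $\pp R_\pp$. So an element of $\pp^{(j)}$ lies in $\pp^{(j+1)}$ exactly when its coefficients $[\,\cdot\,]_\alpha$ with $|\alpha|=j$ vanish.

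For $r\ge0$, define the additive group
\[
\mathcal F_r=\{\varphi\in R:[\varphi]_\alpha\in J^{r-L|\alpha|}\text{ whenever }L|\alpha|\le r\}.
\]
The operator $\delta^{2|\alpha|}\partial_1^{\alpha_1}\cdots\partial_c^{\alpha_c}$ is a differential operator on $R$ of order at most $|\alpha|$. So it lowers the exponents of both powers and symbolic powers of $P$ by at most $|\alpha|$. When $L|\alpha|\le r$, we also have $J^{r-|\alpha|}\subseteq\delta^{2|\alpha|}J^{r-L|\alpha|}$. It follows that $P^r\subseteq\mathcal F_r$ for all $r$, and hence that $f^\beta P^{r-L|\beta|}\subseteq\mathcal F_r$ for $L|\beta|\le r$.

Now fix $r=\lfloor\theta m\rfloor$. Lemma \ref{lem_J} gives $J^{(m-|\alpha|)}\subseteq J^{r-|\alpha|}$, so $P^{(m)}\subseteq\mathcal F_r$. Let $\varphi\in\mathcal F_r\cap\pp^{(j)}$ with $Lj\le r$. For $|\alpha|=j$, lift $[\varphi]_\alpha$ to $h_\alpha\in P^{r-Lj}$. Then
\[
\varphi-\sum_{|\alpha|=j}f^\alpha h_\alpha\in\mathcal F_r\cap\pp^{(j+1)}.
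\]
Starting at $j=\nu$ and repeating until $Lj>r$ proves the lemma.
\end{proof}

The last ingredient is the ideal of all squarefree monomials of degree $g$ in $2g-1$ variables. Its asymptotic resurgence is $g^2/(2g-1)$ by \cite{LM}, and it was used in \cite{KNT} to make $\rho-\rho_a$ large. We substitute the ideal $P$ for one of its variables.

\begin{proof}[Proof of Theorem \ref{thm_realization}]
\textsc{Step 1:} Put $g=8c(L+2)$. Let $K_i$ be generated by the squarefree monomials of degree $i$ in new variables $u_1,\dots,u_{2g-2}$. Define
\[
I=\pp+PK_{g-1}+K_g=(P+K_g)\cap(\pp+K_{g-1})\subseteq R[u_1,\dots,u_{2g-2}].
\]
This ideal is radical. Its minimal primes are the sums of a minimal prime of $P$ with $g-1$ of the new variables, and the sums of $\pp$ with $g$ of them. They all have height $c+g$.

For $\beta\in\N^{2g-2}$, let $\beta_{[i]}$ be the sum of its $i$ smallest entries. The binomial formula for symbolic powers \cite[Theorem 3.4]{HNTT}, applied to each minimal prime, gives
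\begin{equation}
\label{eq_symbolic}
I^{(m)}=\bigoplus_\beta\big(P^{(m-\beta_{[g-1]})}\cap\pp^{(m-\beta_{[g]})}\big)u^\beta.
\end{equation}
We prove the two final assertions of the theorem with $\rho(I)$ replaced by
\[
\rho^*=\frac{g^2}{2g-2+\theta}.
\]
They imply $\rho(I)=\rho_a(I)=\rho^*$, and $\rho^*$ has the stated form by \eqref{eq_theta} and Lemma \ref{lem_variety}.

\textsc{Step 2:} Extend $\omega$ to $S[u]$ by giving each $u_i$ weight $1$. Pull it back to $R[u]$, with value $\infty$ on $\pp$. Then $\omega(I)\ge g$. By Lemmas \ref{lem_J} and \ref{lem_lift}, there are $G_k\in P^{(k)}$ with $\omega(G_k)\le\theta k+O(1)$. By \eqref{eq_symbolic},
\[
G_k(u_1\cdots u_{2g-2})^k\in I^{(gk)}.
\]
Taking $k=\lceil mt/g\rceil$, we obtain $\omega(I^{(mt)})\le gmt/\rho^*+O(1)$. On the other hand, $\omega(I^{rt})\ge grt$. So if $m/r<\rho^*$, then $I^{(mt)}\not\subseteq I^{rt}$ for all large $t$.

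\textsc{Step 3:} Suppose that $m\ge\rho^*r$. Fix $\beta$ and put $\beta_0=\max\{0,m-\beta_{[g-1]}\}$. By \eqref{eq_symbolic} and Lemma \ref{lem_taylor}, it suffices to show that $\pp^{(j)}P^bu^\beta\subseteq I^r$ whenever
\[
j\ge\max\{0,m-\beta_{[g]}\},\qquad b=\max\{0,\lfloor\theta\beta_0\rfloor-Lj\}.
\]
Put $i=\lceil j/(2c)\rceil$. Then $\pp^{(j)}\subseteq\pp^i$. This is clear for $j<c$, and it follows from Theorem \ref{thm_HH} for $j\ge c$. So we may assume that $r'=r-i$ is positive, and we must show that $P^bu^\beta\subseteq I^{r'}$. For this it suffices that $u_0^bu^\beta$ be divisible by a product of $r'$ squarefree monomials of degree $g$ in $u_0,\dots,u_{2g-2}$.

\textbf{Claim:} For $1\le s\le g$, any $g-1+s$ of the numbers $b,\beta_1,\dots,\beta_{2g-2}$ have sum at least $sr'$.

Grant the claim and truncate all exponents at $r'$. The truncated exponents have sum at least $gr'$. Indeed, either $g$ of them equal $r'$, or we apply the claim to those that are smaller than $r'$. List the variables in order, each as many times as its truncated exponent, and deal the first $gr'$ entries cyclically into $r'$ groups. This gives the required squarefree monomials.

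To prove the claim, note that any $g$ of the numbers $\beta_0,\dots,\beta_{2g-2}$ have sum at least $m'=\max\{0,m-j\}$. By averaging, any $k\ge g$ of them have sum at least $km'/g$. For a set $T$ of $g-1+s$ indices, put
\[
\Sigma=\theta\sum_{k\in T}\beta_k+(1-\theta)\sum_{k\in T\setminus\{0\}}\beta_k.
\]
If $s\ge2$, then
\[
\Sigma\ge\frac{g-2+s+\theta}g\,m'\ge\kappa r-2j,\qquad\text{where }\kappa=\frac{g(g-2+s+\theta)}{2g-2+\theta}.
\]
If $s=1$, then $\Sigma\ge m'/2\ge\kappa r-2j$ with $\kappa=g/4$, because $\rho^*\ge g/2$. In both cases $\kappa\ge s$ and $\kappa\ge g/4=2c(L+2)$. Since $j\le2ci$,
\[
\Sigma-Lj\ge\kappa r-(L+2)j\ge\kappa(r-i)\ge sr'.
\]
The sum in the claim is at least $\lfloor\Sigma\rfloor-Lj$, and $sr'$ is an integer. The claim follows, and so $I^{(m)}\subseteq I^r$.

\textsc{Step 4:} It remains to see that the construction is effective. No choice used any information about $\mu(M)$ beyond the bound $\mu(M)\le nB$. The ideal $\fb$ is explicit, and blowing up, normalization and resolution of singularities \cite{BM} are algorithmic over $\Q$.

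Each other choice is a finite object over $\Q$, whose existence was shown above, subject to a condition that can be tested with Gr\"obner bases. These conditions are very ampleness, the generation in (c), the conditions (i)--(iii), and $J^{L-1}\subseteq\delta^2S$. Here the generation in (c) is the projective normality of $\Pb(\mathcal O(A)\oplus\mathcal O(A+E))$ in its tautological embedding. Exhaustive search therefore finds all these objects.
\end{proof}

\section{Transcendental values of $\rho(I)$}
\label{sect_values}

For $d\ge2$, let $\Psi_d(t)=\sum_{j\ge1}t^{d^j}$. Let $\alpha$ be algebraic with $0<|\alpha|<1$. Mahler \cite{Mah} proved that $\Psi_d(\alpha)$ is transcendental, and Nishioka \cite{Ni94,Ni01} proved that the numbers $\Psi_d(\alpha)$, $d\ge2$, are algebraically independent.

\begin{thm}
\label{thm_transcendental}
Let $d\ge2$ be an integer. For every sufficiently large integer $\lambda$, there are a homogeneous radical ideal $I$ in a polynomial ring over $\Q$ and $\phi\in\mathrm{PGL}_2(\Q)$ with $\rho(I)=\rho_a(I)=\phi(\Psi_d(1/\lambda))$. These resurgences are transcendental, and they generate a field of infinite transcendence degree over $\Q$.
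\end{thm}

\begin{proof}
Consider the automaton of size $(2,2)$ with $s_0=(2^{2-d},1)$ and
\begin{equation}
\label{eq_clock}
\begin{aligned}
A_1(p,p')&=(2p,\,2^{-d}p'),&\qquad\ell_1&=0,\\
A_2(p,p')&=(2^{1-d}p',\,p),&\ell_2&=4p-3.
\end{aligned}
\end{equation}
It applies $A_1$ with score $0$ when $p\le1/2$, and $A_2$ with score $1$ when $p=1$. Starting at $(2^{1-m},1)$, it applies $A_1$ exactly $m-1$ times and then $A_2$ once, arriving at $(2^{1-dm},1)$. So the successive rounds have lengths $d-1,(d-1)d,(d-1)d^2,\dots$, and $A_2$ is applied at the times $d^j-2$, $j\ge1$. Thus $V(\lambda)=\lambda^2\Psi_d(1/\lambda)$.

Theorems \ref{thm_automaton} and \ref{thm_realization} now give $I$ and $\phi$, and Mahler's theorem gives transcendence. One value of $\lambda$ works for any finite set of values of $d$, so Nishioka's theorem gives the last assertion.
\end{proof}

\section{Can $\rho(I)$ be computed?}
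\label{sect_compute}

A \emph{two-counter machine} has counters $n_1,n_2\in\N$, both initially zero, and finitely many states, including an initial state and a halting state. Every state other than the halting state carries an instruction of one of two types:
\begin{itemize}
\item increase $n_i$ by one and go to state $v'$;
\item if $n_i=0$, go to state $v'$; otherwise decrease $n_i$ by one and go to state $v''$.
\end{itemize}
It is undecidable whether such a machine halts \cite[Chapter 14]{Min}. So the next result implies Theorem \ref{thm_B}.

\begin{thm}
\label{thm_halting}
From a two-counter machine one can compute a homogeneous radical ideal $I$ in a polynomial ring over $\Q$, and positive integers $a,b$, such that $\rho(I)=\rho_a(I)$ and the following statements hold.
\begin{enumerate}[\quad\rm(1)]
\item If the machine does not halt, then $\rho(I)=a/b$, and $I^{(at)}\subseteq I^{bt}$ for all $t\ge1$.
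\item If it halts, then $\rho(I)$ is a transcendental number greater than $a/b$, and $I^{(at)}\not\subseteq I^{bt}$ for all $t\gg0$.
\end{enumerate}
\end{thm}

It is well known that piecewise affine maps can simulate such machines; see \cite{KCG}. We need in addition that the scores of a nonhalting run cancel exactly. To arrange this, each test for zero is preceded by a negative score that cancels the score earned when the test ends.

\begin{proof}
Let $\beta\ge4$ be an integer, to be chosen later, and put $\lambda=\beta^2$. We use seven real registers $x_1,x_2,y_1,y_2,t,p,p'$. Between instructions they will satisfy
\[
x_i=2^{-n_i},\qquad y_i=\lambda^{-n_i},\qquad t=0,\qquad p=p'=1.
\]
We build a finite directed graph whose nodes include the states of the machine. Each arrow carries an invertible affine update of the registers and a reward, which is $0$ unless specified.

An increase of $n_i$ is a path of two arrows. The first replaces $(x_i,y_i)$ by $(x_i/2,y_i/\beta)$, and the second replaces $y_i$ by $y_i/\beta$. A decrease is a path with the inverse updates.

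A test of $n_i$ uses two new nodes $v_1,v_2$. It begins with an arrow to $v_1$ that has update $t\mapsto t+x_i$ and reward $-y_i/\lambda$. Two arrows leave each of $v_1$ and $v_2$. One goes to $v_2$ and has update $t\mapsto2t$. The other, the \emph{exit}, has update $t\mapsto t-1$ and reward $4t-3$. The exit from $v_1$ goes to $v'$. The exit from $v_2$ leads through a decrease of $n_i$ to $v''$.

At the halting node, attach two loops that act on $(p,p')$ as in \eqref{eq_clock} with $d=2$. Give them the rewards $\ell_1-1$ and $\ell_2-1$.

To obtain an automaton, add a coordinate $c_v$ for each node $v$, initially $1$ at the initial node and $0$ elsewhere. An arrow from $v$ to $\tilde v$ also subtracts $1$ from $c_v$ and adds $1$ to $c_{\tilde v}$. Its score is its reward minus $6(1-c_v)$. When the registers lie in $[0,1]$, an arrow that does not leave the current node has score at most $-5$, while the best arrow leaving it has score at least $-1$. So the automaton follows the graph.

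Suppose that a test begins at time $k$. Its first arrow has score $-\lambda^{-n_i-1}$ and sets $t=2^{-n_i}$. The automaton then doubles $t$ exactly $n_i$ times, and it exits at time $k+n_i+1$ with score $1$. The exit is from $v_1$ exactly when $n_i=0$. Thus the machine is simulated correctly, all coordinates stay in $[0,1]$, and the required gaps between scores hold. The test contributes
\[
-\lambda^{-k}\lambda^{-n_i-1}+\lambda^{-(k+n_i+1)}=0
\]
to the value. Hence $V(\lambda)=0$ if the machine does not halt. If the halting node is reached at time $k_0$, then
\[
V(\lambda)=\lambda^{-k_0}\Big(\lambda^2\Psi_2(1/\lambda)-\frac\lambda{\lambda-1}\Big),
\]
which is negative and transcendental.

The size of the automaton does not depend on $\beta$, and in Theorem \ref{thm_automaton} we may take $K=10$ and $\Theta=\beta$. Choose $\beta\ge\kappa$, so that $\lambda\ge\kappa\Theta$. We obtain a steep map $M$ with $\mu(M)=c_1V(\lambda)+c_2$ and $c_1>0$. Apply Theorem \ref{thm_realization} with $\gamma_0=c_2$, and put
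\[
\frac ab=\Big(q_1+\frac{q_2}{\gamma-c_2}\Big)^{-1}.
\]
The function $\mu\mapsto(q_1+q_2/(\gamma-\mu))^{-1}$ is strictly decreasing for $\mu<\gamma$. Both assertions follow.
\end{proof}

The obstruction concerns exact values only. The following estimate uses the argument behind the bounds for $\rho_a$ in \cite[Section 4]{DD}. Approximation of the resurgence was studied earlier by Denkert \cite{Den}.

\begin{prop}
\label{prop_approx}
Let $I$ be a nonzero proper homogeneous radical ideal of big height $h$. Put $m_r=\max\{m\ge0:I^{(m)}\not\subseteq I^r\}$. Then for every $k\ge1$,
\[
0\le\rho(I)-\max_{1\le r\le k^2}\frac{m_r}r\le\frac{3h}k.
\]
In particular, over $\Q$ one can approximate $\rho(I)$ to any given accuracy.
\end{prop}

\begin{proof}
We have $\rho(I)=\sup_rm_r/r$. Theorem \ref{thm_HH} gives $m_k<hk$ and $I^{(j(m_k+h))}\subseteq I^{jk}$. Hence $m_r<\lceil r/k\rceil(m_k+h)$. For $r>k^2$, this yields
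\[
\frac{m_r}r\le\Big(\frac1k+\frac1{k^2}\Big)(m_k+h)\le\frac{m_k}k+\frac{3h}k.
\]
Each $m_r$ can be computed by testing finitely many containments.
\end{proof}

\begin{rem}
Our ideals define reducible schemes of positive dimension, and the number of variables in Theorem \ref{thm_halting} grows with the machine. We do not know whether Theorems \ref{thm_A} and \ref{thm_B} hold for prime ideals or for ideals of finite sets of points. By \cite[Theorem 4.10]{DFMS}, each ideal in Theorem \ref{thm_A} has a Rees valuation $v$ for which $\lim_m v(I^{(m)})/m$ is transcendental. Our construction does not settle whether the ordinary Waldschmidt constant can be transcendental.
\end{rem}

\end{document}
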